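\documentclass[11pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\OUT}{\mathsf{OUTPUT}}

\title{Resilient Pattern Mining by Greedy Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A substring of a length-$n$ string $S$ is $(\tau,k)$-resilient if no $k$ letter
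substitutions in $S$ can bring its number of occurrences below $\tau$. The main
theorem of Bian et al.\ (ICDM 2025) says that, over any alphabet with at least
four letters, the longest resilient prefixes of all suffixes of $S$ can be
found in $\cO(n\log n)$ time and $\cO(n)$ space.

We give a short, elementary proof of this theorem, which also covers alphabets
with three letters. The algorithm performs one binary search per position and
decides resilience by greedily coloring the occurrences of a substring. It uses
only arrays and lists, and the only results we import are the classic
constructions of the suffix array and the LCP array.
\end{abstract}

\section{Introduction}

Let $S$ be a string of length $n$ over an alphabet $\Sigma$, and let
$\tau,k\in[1,n]$. Suppose that an adversary may overwrite up to $k$ letters of
$S$. The \textsc{$(\tau,k)$-Resilient Pattern Mining} (RPM) problem of Bian,
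Charalampopoulos, Ayad, Mohamed, Pissis, and Loukides~\cite{rpm} is to find the
substrings that have at least $\tau$ occurrences whatever the adversary does.
Their main theorem is that, for $|\Sigma|\ge4$, RPM can be solved in
$\cO(n\log n)$ time and $\cO(n)$ space.

\begin{example}\label{ex:intro}
Take $S=\mathtt{aaaaabaaaa}$, $\Sigma=\{\mathtt{a},\mathtt{b},\mathtt{c}\}$,
$\tau=2$, and $k=1$. The substring $\mathtt{aaa}$ is resilient: it occurs at
least twice on each side of the $\mathtt{b}$, and one side stays intact. The
substring $\mathtt{aaaa}$ is not: writing $\mathtt{c}$ at position $2$
(counting from $0$) leaves it with one occurrence.
\end{example}

\paragraph*{Motivation.}
The proof in~\cite{rpm} needs a large toolbox. It traverses a suffix tree twice
while merging AVL trees, and it has separate tests for aperiodic and periodic
substrings. The periodic test is a three-stage greedy procedure supported by
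the runs of $S$ grouped by Lyndon root, priority search trees, and
constant-time period and minimal rotation queries. A further argument saves a
logarithmic factor, and a four-case analysis shows that the adversary can avoid
creating new occurrences. Our aim is a proof that needs none of this.

\paragraph*{Contributions and Paper Organization.}
We prove the theorem for all $|\Sigma|\ge3$ (Theorem~\ref{thm:main}), with a
deterministic algorithm, in three steps.

{\bf 1.} We run the binary searches of all positions in lockstep. All
occurrences of a non-resilient substring have the same answer, so their
searches are identical. It follows that each round only has to test substrings
with pairwise disjoint sets of occurrences. We can thus afford a test that
reads \emph{every} occurrence, and this is what makes the data structures
unnecessary. See Section~\ref{sec:main}.

{\bf 2.} We use one test for all substrings. Color the occurrences greedily
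from left to right, giving overlapping ones different colors. If color $j$ is
used $c_j$ times, then an optimal adversary leaves exactly
$\sum_j\max(0,c_j-k)$ occurrences. See Sections~\ref{sec:lemmas}
and~\ref{sec:function}.

{\bf 3.} We show that, at any position, at most two letters can complete an
occurrence of a given pattern. The adversary can use any third letter. See
Section~\ref{sec:alphabet}.

Section~\ref{sec:related} says which ingredients come from earlier work.

\section{Preliminaries}

\paragraph*{Strings.}
We write $S=S[0\dd n-1]$, and $d_H$ for the Hamming distance. We work in the
word RAM model and assume only that letters can be compared in constant time;
this includes the polynomial-size integer alphabets of~\cite{rpm}.

Let $P$ be a string of length $m\ge1$. An \emph{occurrence} of $P$ in $S$ is a
position $x$ with $S[x\dd x+m-1]=P$, and $\occ(P)$ is the set of all
occurrences. An occurrence $x$ \emph{covers} the positions in $[x,x+m)$. Two
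occurrences $x<y$ \emph{overlap} if $y-x<m$, that is, if $x$ covers $y$. A set
$Q$ of positions \emph{hits} the occurrences that cover some element of $Q$,
and \emph{misses} the others. A \emph{period} of $P$ is an integer $p\ge1$ such
that any two letters of $P$ at distance $p$ are equal. The smallest one is
$\per(P)$.

\paragraph*{Indexes.}
The suffix array $\SA[0\dd n-1]$ lists the starting positions of the suffixes
of $S$ in lexicographic order. For $0<r<n$, the entry $\LCP[r]$ is the length
of the longest common prefix of the suffixes at $\SA[r-1]$ and $\SA[r]$; we set
$\LCP[0]=\LCP[n]=0$. Both arrays can be built in $\cO(n\log n)$ time and
$\cO(n)$ space~\cite{mm,kasai}. The occurrences of any substring occupy a
contiguous range of $\SA$.

\paragraph*{Problem Definition.}
We use the formulation of~\cite{rpm}.

\begin{definition}[Resilience]
A substring $P$ of $S\in\Sigma^n$ is \emph{$(\tau,k)$-resilient}, or just
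\emph{resilient}, if every $S'\in\Sigma^n$ with $d_H(S,S')\le k$ has at least
$\tau$ occurrences of $P$. The empty string counts as resilient.
\end{definition}

\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textsc{$(\tau,k)$-Resilient Pattern Mining} (RPM)\\
{\bf Input:} $S\in\Sigma^n$ and integers $\tau,k\in[1,n]$.\\
{\bf Output:} For each $i\in[0,n)$, the maximum length $\OUT[i]$ of a
resilient prefix of $S[i\dd n-1]$.
\end{minipage}}

\begin{fact}[Monotonicity]\label{fct:mono}
Every prefix of a resilient substring is resilient. Consequently, if a
substring $P$ is not resilient, then $\OUT[i]$ is the same for all
$i\in\occ(P)$.
\end{fact}
\begin{proof}
In any $S'$, an occurrence of a string is also an occurrence of each of its
prefixes. So if $P$ is not resilient, neither is any extension of $P$, and for
every $i\in\occ(P)$ the value $\OUT[i]$ is the length of the longest resilient
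prefix of $P$.
\end{proof}

\section{A Simple Algorithm for RPM}

\paragraph*{High-Level Idea.}
We compute all entries of $\OUT$ together, one bit per round, starting from the
most significant bit. A round cuts the suffix array into blocks and makes one
decision per block, in time linear in the size of the block.

\paragraph*{Roadmap.}
Section~\ref{sec:lemmas} characterizes resilience by a coloring.
Section~\ref{sec:main} describes the rounds, assuming a linear-time resilience
test, and Section~\ref{sec:function} supplies that test.

\subsection{Combinatorial Lemmas}\label{sec:lemmas}

Fix a substring $P$ of length $m\ge1$, with occurrences $x_1<\dots<x_f$ in $S$.
The first lemma lets us forget which letters the adversary writes. Its proof is
in Section~\ref{sec:alphabet}.

\begin{lemma}\label{lem:hit}
Let $|\Sigma|\ge3$. Then $P$ is resilient if and only if every set of at most
$k$ positions misses at least $\tau$ occurrences of $P$ in $S$.
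\end{lemma}

The \emph{greedy coloring} processes $x_1,\dots,x_f$ in this order. It gives
each occurrence the smallest positive integer that is not the color of an
earlier occurrence overlapping it. Let $c_j$ be the number of occurrences of
color $j$. Two properties are immediate.
\begin{itemize}
\item[(a)] Each position is covered by at most one occurrence of each color.
\item[(b)] If an occurrence $y$ has color at least $j$, then position $y$ is
covered by an occurrence of color $j$.
\end{itemize}

\begin{lemma}\label{lem:formula}
The minimum number of occurrences missed by a set of at most $k$ positions is
$\sum_j\max(0,c_j-k)$.
\end{lemma}
\begin{proof}
By (a), every such set misses at least $\max(0,c_j-k)$ occurrences of color
$j$. It remains to find a set that misses no more than this. If $k$ positions
suffice to hit all occurrences, we are done.

Otherwise, list the occurrences by non-increasing color. Let $A$ be the longest
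initial segment of the list that can be hit with at most $k$ positions, and let
$\lambda$ be the color of the next occurrence in the list. Thus $A$ contains
all occurrences of color above $\lambda$ and none of color below $\lambda$.

Start with $Q=\varnothing$ and, while $Q$ misses an occurrence in $A$, add the
largest such occurrence to $Q$. Each new element is smaller than the earlier
ones and covers none of them, so the elements of $Q$ are pairwise at least $m$
apart. They are non-overlapping members of $A$, which gives $|Q|\le k$. In fact
$|Q|=k$, or else one more position would hit the next occurrence too,
contradicting the choice of $A$.

For $j>\lambda$, the set $Q$ misses no occurrence of color $j$. For
$j\le\lambda$, each element of $Q$ is covered by an occurrence of color $j$, by
(b), and no occurrence covers two elements of $Q$. So $Q$ misses at most
$c_j-k$ occurrences of color $j$.
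\end{proof}

To compute the coloring quickly, we use a folklore fact.

\begin{fact}\label{fct:gap}
Let $p=\per(P)$. Every \emph{gap} $g=x_{i+1}-x_i$ satisfies $g\ge p$, and if
$g\ne p$ then $g>m-p$.
\end{fact}
\begin{proof}
The gap is a period of $P$, so $g\ge p$. If $g\le m-p$, the two occurrences
share at least $p$ positions, so their union has period $p$. Then $P$ occurs at
$x_i+p$, and hence $g=p$.
\end{proof}

\begin{lemma}\label{lem:next}
If $x_i$ has color $j\ge4$, then $x_{i-1}$ has color $j-1$.
\end{lemma}
\begin{proof}
Let $p=\per(P)$ and $\alpha=\lceil m/p\rceil$. Cut $x_1,\dots,x_f$ into
\emph{clusters} at all gaps other than $p$, and let $x_s$ be the first member
of a cluster. Whenever they are defined, $x_s-x_{s-2}$ and $x_{s+1}-x_{s-1}$
exceed $(m-p)+p=m$, by Fact~\ref{fct:gap}. Hence $x_s$ overlaps at most one
earlier occurrence, so it has color $1$ or $2$. Also, no other member of the
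cluster overlaps an occurrence before $x_s$.

Therefore, the earlier occurrences that overlap a member $x_{s+t}$ with $t\ge1$
are exactly its $\min(t,\alpha-1)$ immediate predecessors. If $\alpha\le3$, no
color exceeds $3$. Otherwise, the colors along the cluster, for as long as it
lasts, begin
\[
1,2,3,4,\dots,\alpha\qquad\text{or}\qquad 2,1,3,4,\dots,\alpha .
\]
They then repeat cyclically, since each further member sees all of these colors
except the one used $\alpha$ steps earlier. In both sequences, every color
$j\ge4$ directly follows $j-1$.
\end{proof}

\subsection{Main Algorithm}\label{sec:main}

Assume for now that a function \textsc{IsResilient} decides whether a substring
$P$ is resilient, given $|P|$ and the sorted list $\occ(P)$, in
$\cO(|\occ(P)|)$ time and space.

\paragraph*{Preprocessing.}
We build $\SA$ and $\LCP$, and fill an array $L[0\dd n-1]$ with zeros.

\paragraph*{Rounds.}
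There is one round for each $d=2^{\lfloor\log_2n\rfloor},\dots,4,2,1$. At the
start of round $d$, the following holds for all $i$:
\begin{equation}\label{eq:inv}
L[i]\text{ equals }\OUT[i]\text{ rounded down to a multiple of }2d.
\end{equation}
This is true in the first round, as $2d>n$. The task of round $d$ is to add $d$
to $L[i]$ exactly when $\OUT[i]\ge L[i]+d$. Doing so establishes
\eqref{eq:inv} for the next round, and yields $L=\OUT$ after the last one.

Call a position $i$ \emph{active} if $i+L[i]+d\le n$, and in that case call
$S[i\dd i+L[i]+d-1]$ its \emph{candidate}. By Fact~\ref{fct:mono}, we must add
$d$ at precisely the active positions whose candidates are resilient.

A \emph{block} is a maximal range of $\SA$ whose entries are active and have
the same candidate $P$. The block is \emph{complete} if it contains all of
$\occ(P)$. The key point is that only complete blocks need a test.

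\begin{lemma}\label{lem:block}
The candidate of an incomplete block is resilient.
\end{lemma}
\begin{proof}
Suppose that the candidate $P$ of a block is not resilient. By
Fact~\ref{fct:mono}, $\OUT$ is constant on $\occ(P)$, and by \eqref{eq:inv} so
is $L$. Thus every occurrence of $P$ is active and has candidate $P$. These
occurrences are contiguous in $\SA$, so the block contains them all.
\end{proof}

A round consists of three steps.
\begin{enumerate}
\item Find the blocks in one scan of $\SA$, labeling each active position with
its block. Two active entries $\SA[r-1]$ and $\SA[r]$ have the same candidate
if and only if their candidates have the same length $m$ and $\LCP[r]\ge m$. A
block $\SA[a\dd b]$ with a candidate of length $m$ is complete if and only if
$\LCP[a]<m$ and $\LCP[b+1]<m$.
\item Go through the active positions in increasing order, appending each to a
list for its block. The list of a complete block with candidate $P$ is now
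$\occ(P)$, sorted.
\item Accept every incomplete block, and every complete block on whose list
\textsc{IsResilient} answers YES. Add $d$ to $L[i]$ for each $i$ in an accepted
block.
\end{enumerate}

By Lemma~\ref{lem:block}, a block is accepted exactly when its candidate is
resilient, so the round is correct. The blocks are disjoint, so the lists have
total length at most $n$. Hence the round takes $\cO(n)$ time and space.

\begin{example}
In Example~\ref{ex:intro}, we have $\SA=[9,8,7,6,0,1,2,3,4,5]$, and round $d=1$
starts with $L=[2,2,2,2,0,0,2,2,2,0]$. Position $8$ is not active. The blocks
$\{9\}$ and $\{4\}$, with candidate $\mathtt{a}$, are incomplete and thus
accepted. The blocks $\{3\}$ and $\{5\}$ are complete and fail the test. The
remaining block has candidate $\mathtt{aaa}$ and list $0,1,2,6,7$, which is
colored $1,2,3,1,2$. It passes, as $\sum_j\max(0,c_j-1)=2$. We obtain
$\OUT=[3,3,3,2,1,0,3,3,2,1]$.
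\end{example}

\subsection{The \textsc{IsResilient} Function}\label{sec:function}

Algorithm~\ref{alg:test} computes the greedy coloring, trying at most four
colors per occurrence.

\begin{algorithm}[ht]
\caption{Decide resilience of a length-$m$ substring with occurrences
$x_1<\dots<x_f$}\label{alg:test}
\begin{algorithmic}[1]
\Function{IsResilient}{$m,x_1,\dots,x_f$}
\State $c_h\gets0$ and $\mathit{last}[h]\gets-\infty$ for all $h\in[1,f+3]$
\State $j\gets0$
\For{$i=1,\dots,f$}
\State $j\gets$ the smallest $h\in\{1,2,3,j+1\}$ with
$x_i-\mathit{last}[h]\ge m$\label{line:color}
\State $\mathit{last}[j]\gets x_i$; \ $c_j\gets c_j+1$
\EndFor
\State \Return YES if $\sum_h\max(0,c_h-k)\ge\tau$, and NO otherwise
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:test}
For $|\Sigma|\ge3$, Algorithm~\ref{alg:test} is correct and takes $\cO(f)$ time
and space.
\end{lemma}
\begin{proof}
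Suppose that $x_1,\dots,x_{i-1}$ have received their greedy colors. Then
$\mathit{last}[h]$ is the latest occurrence of color $h$, if there is one, so
$h$ is available for $x_i$ if and only if $x_i-\mathit{last}[h]\ge m$. By
Lemma~\ref{lem:next}, the smallest available color is among those tried in
Line~\ref{line:color}. Hence $x_i$ also receives its greedy color. The answer
is correct by Lemmas~\ref{lem:hit} and~\ref{lem:formula}. The arrays have size
$\cO(f)$, and each iteration takes constant time.
\end{proof}

\paragraph*{Wrapping up.}
It remains to add up the costs.

\begin{theorem}\label{thm:main}
Let $|\Sigma|\ge3$. There is a deterministic algorithm that solves RPM, for all
$S\in\Sigma^n$ and all $\tau,k\in[1,n]$, in $\cO(n\log n)$ time and $\cO(n)$
space.
\end{theorem}
\begin{proof}
Run the algorithm of Section~\ref{sec:main} with the function of
Lemma~\ref{lem:test}. The preprocessing takes $\cO(n\log n)$ time and $\cO(n)$
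space. Each of the $\lfloor\log_2n\rfloor+1$ rounds takes $\cO(n)$ time and
space, and only $\SA$, $\LCP$, and $L$ are kept between rounds.
\end{proof}

\section{Choosing the Substituted Letters}\label{sec:alphabet}

A careless substitution may create new occurrences of $P$. We show that, with
three letters, this can be avoided at every position, and then deduce
Lemma~\ref{lem:hit}.

\begin{lemma}\label{lem:letter}
Let $|\Sigma|\ge3$, let $q$ be a position of a string $T\in\Sigma^n$, and let
$P$ have length $m\ge1$. There is a letter of $\Sigma$, possibly $T[q]$ itself,
such that after writing it at position $q$, no occurrence of $P$ covers $q$.
\end{lemma}
\begin{proof}
Suppose not. Then every letter, when written at $q$, yields an occurrence
covering $q$. If this occurrence aligns index $e$ of $P$ with $q$, then $P[e]$
is the written letter, and
\begin{equation}\label{eq:align}
P[e+t]=T[q+t]\qquad\text{for all $t\ne0$ with $0\le e+t<m$.}
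\end{equation}
Three distinct letters give three such indices $u<v<w$, with $P[u]$, $P[v]$,
$P[w]$ distinct. Let $z=u+w-v$; it lies between $u$ and $w$, so it is an index
of $P$. Now \eqref{eq:align} gives
\begin{align*}
P[w]&=T[q+w-v]=P[z] &&\text{(take $t=w-v$, with $e=v$ and with $e=u$),}\\
P[u]&=T[q+u-v]=P[z] &&\text{(take $t=u-v$, with $e=v$ and with $e=w$).}
\end{align*}
Thus $P[u]=P[w]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
If $S'$ differs from $S$ on a set $Q$ of at most $k$ positions, then every
occurrence missed by $Q$ is still present in $S'$. So the condition implies
resilience.

Conversely, let $Q$ be a set of at most $k$ positions that misses fewer than
$\tau$ occurrences. Starting from $S$, apply Lemma~\ref{lem:letter} at each
$q\in Q$ in turn, always to the current string. A step removes all occurrences
that cover $q$, and it cannot create or remove one that does not cover $q$. The
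final string $S'\in\Sigma^n$ satisfies $d_H(S,S')\le k$, and its occurrences of
$P$ are exactly those of $S$ that $Q$ misses. So $P$ is not resilient.
\end{proof}

\begin{remark}\label{rem:binary}
Lemma~\ref{lem:hit} fails for $\Sigma=\{\mathtt{a},\mathtt{b}\}$. One position
hits the only occurrence of $\mathtt{ab}$ in $\mathtt{aabb}$, yet
$\mathtt{ab}$ occurs in each of $\mathtt{babb}$, $\mathtt{abbb}$,
$\mathtt{aaab}$, and $\mathtt{aaba}$.
\end{remark}

\section{Related Work}\label{sec:related}

The problem and the statement of Theorem~\ref{thm:main} for $|\Sigma|\ge4$ are
due to Bian et al.~\cite{rpm}, and we know of no other earlier proof. We keep
several of their ideas: monotonicity, binary search on the length, the view of
substitutions as points hitting intervals, and the grouping of occurrences into
clusters with gap $\per(P)$. Their second phase also runs binary searches in
lockstep, along suffix tree edges that a first, bottom-up phase has selected.
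Lemma~\ref{lem:block} makes such a first phase unnecessary. This also avoids a
difficulty in the arXiv version of~\cite{rpm}, whose analysis counts
$\cO(n/(\tau+k))$ tested nodes. That bound is valid when no tested node is an
ancestor of another, but the bottom-up phase, as described, tests $\Theta(n)$
nodes for $S=\mathtt{a}^{n-1}\mathtt{b}$, $\tau=1$, and
$k=\lfloor\sqrt n\rfloor$.

Hitting the most intervals with $k$ points can be done by dynamic
programming~\cite{chrobak,damaschke}, and Brank and Ho\v{c}evar~\cite{bh} show
that the optimum is concave in $k$. For intervals of equal length, the first
$j$ classes of the greedy coloring form a largest $j$-colorable subfamily, for
every $j$. See Matherne, Morales, and Selover~\cite{mms}, who credit an earlier
note of Chow and trace the resulting partition to Gerstenhaber. The formula of
Lemma~\ref{lem:formula} also follows from this fact and Greene's duality
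between chains and antichains~\cite{greene}, so we do not claim it as new. The
direct proof above uses neither result.

Ben-Eliezer, Korman, and Reichman~\cite{bkr} relate the distance of a string
from avoiding a pattern to the number of positions needed to hit all
occurrences. Their modification lemma shows that, over three or more letters,
any occurrence can be destroyed at \emph{some} position without creating a new
one. Lemma~\ref{lem:letter} is in the same spirit, but lets the position be
prescribed.

\section{Conclusions}

RPM can be solved in $\cO(n\log n)$ time and $\cO(n)$ space with a suffix
array, a binary search per position, and a greedy coloring, over every alphabet
with at least three letters. We leave open whether linear time is possible for
integer alphabets. The binary case, which~\cite{rpm} does not cover either,
needs a different test because of Remark~\ref{rem:binary}.

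\end{document}
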